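# Critical Enhancement of Asymmetry in Strong-field Ionization beyond Bright Squeezed Vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have shown that a weak bright squeezed vacuum (BSV), added to a strong coherent driver of twice its frequency, skews the photoelectron momentum distribution about a hundred times more than an equally weak coherent field. We show that non-Gaussian light with the same mean intensity and zero mean field exceeds BSV by a factor that grows without bound with the semiclassical parameter $N$. Within the saddle-point strong-field approximation, we first obtain the coherent and BSV skewness in closed form at any Keldysh parameter. For intensity ratios of order $N^{-2}$, no Gaussian state gives a skewness above order $N^{-3/2}$. Frequency-doubled BSV instead has a critical intensity in this range. There the skewness tends to a nonzero constant, and just above it the emission becomes completely one-sided. Finally, for fields that are weak in every shot, we find the largest order of the skewness, $N^{1/2}$, and the exact exponent of the least mean intensity that breaks the symmetry.

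## I. Introduction

A symmetric system is a sensitive detector, because any asymmetry in its response must come from a perturbation. In strong-field physics the relevant symmetry is often the half-cycle symmetry of a monochromatic wave. A weak second color removes it, and the resulting signals are used to time the tunneling step and to separate electron pathways [1–3]. One then wants as much asymmetry as possible from as little perturbing light as possible.

Photon statistics offers a way to increase this return. Singh *et al.* [4] simulated above-threshold ionization (ATI) by a coherent $2\omega$ field and a weak BSV of frequency $\omega$. The skewness of the photoelectron momentum distribution (PMD) was roughly two orders of magnitude larger than with a coherent $\omega$ field. A phase-dependent asymmetry has since been measured in xenon with this combination of fields [5], and the quadrature noise of BSV has been resolved against a reference of the same color [6]. On the theoretical side, it is known that a nonlinear process selects particular amplitudes from the BSV distribution [7,8]. These studies all use Gaussian states. They leave open how the skewness enhancement scales and whether other light can do better.

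Here we answer both questions. Tunneling rewards a field fluctuation exponentially in its amplitude, whereas a Gaussian state suppresses it exponentially in the squared amplitude. The second harmonic of BSV, whose statistics have been measured [9,10], has an exponential amplitude tail. It can balance the tunneling gain exactly, and we show that this produces a transition in the PMD.

Two ideas from other settings are close to ours. A threshold where exponential gain overcomes an exponential tail is known for laser hot spots in plasmas [11]. States with only two intensity levels are known to optimize perturbative multiphoton absorption [12].

Section II defines the model and relates the PMD to a yield-weighted ensemble of fields. Section III treats coherent light and BSV, general Gaussian states, frequency-doubled BSV and arbitrary weak fields, in that order. Section IV gives our conclusions. We use atomic units.

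## II. Theoretical framework

### A. Field ensemble and observables

We write $\Omega=2\omega$ and $\varphi=\Omega t$. One realization of the linearly polarized field is

$$
E=F\,W'(\varphi),\qquad W=\sin\varphi+2x\sin(\varphi/2+\theta).\tag{1}
$$

The weak wave has relative complex amplitude $z=xe^{i\theta}$. As in Ref. [4], the PMD is an average of semiclassical yields over the Husimi distribution $\mu$ of $z$. We take the bright limit, in which the vacuum width is neglected [13,14]. The mean intensity ratio is $I=\int|z|^2d\mu$.

A coherent state has $x=\sqrt I$. For BSV, $x$ is a centered Gaussian of variance $I$ at fixed $\theta$. The asymmetric BSV configuration of Ref. [4], with aligned zero crossings, is $\theta=\pi/4$.

We consider momenta $p_x=Fu/\Omega$ on the polarization axis, in any fixed window $|u|\le L$:

$$
P(u)\propto\int Y(u,z)\,d\mu(z).\tag{2}
$$

If $\kappa_n$ are the cumulants of $P$, the skewness is $\mathcal S=\kappa_3/\kappa_2^{3/2}$. We also use the left–right asymmetry $\mathcal A=\mathrm{Prob}(u>0)-\mathrm{Prob}(u<0)$.

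The two dimensionless parameters are

$$
\gamma=\Omega\sqrt{2I_p}/F,\qquad N=F^2/\Omega^3=4U_p/\Omega .
$$

Limits are taken as $N\to\infty$ at fixed Keldysh parameter $\gamma$, which is the limit underlying the saddle-point method. The letter $K$ denotes positive constants independent of $N$ and $I$, which may change from line to line.

### B. Saddle-point description of the ionization bursts

In the strong-field approximation (SFA) [15], a saddle $\varphi_s$ solves $(u-W)^2+\gamma^2=0$ and gives the yield $Be^{-Ng}$, where

$$
g(u,z)=\mathrm{Im}\int_0^{\varphi_s}\big[(u-W)^2+\gamma^2\big]\,d\varphi .\tag{3}
$$

For the ground state used in Ref. [4], $B=|W'(\varphi_s)|$ up to a constant factor.

Fix a small $\delta>0$. In the disc $|z|\le\delta$, four saddles contribute per period of the weak field. Burst $0$ continues the solution $\varphi_s=\arcsin(u+i\gamma)$. The substitutions $\varphi\to-\varphi^*$ and $\varphi\to\varphi+\pi$ give

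$$
Y_0(-u,z^*)=Y_0(u,z),\qquad Y_j(u,z)=Y_0\big((-1)^ju,(-i)^jz\big).\tag{4}
$$

The *single-burst* PMD, for which Ref. [4] computes the skewness, has $Y=Y_0$. The *cycle* PMD has $Y=\sum_{j=0}^3Y_j$, summed incoherently. Outside the disc, $Y$ is a sum over contributing saddles, and we need only the bounds of Appendix C.

The function $g(\cdot,0)$ has a unique nondegenerate minimum $g_0$ at $u=0$ (Appendix A). For small $\delta$, $g(\cdot,z)$ therefore has a unique nondegenerate minimum $f(z)$, at $u=U(z)$. Laplace's method gives the total yield, mean, variance and third cumulant of burst $0$:

$$
\begin{aligned}
Z&=N^{-1/2}h\,e^{-Nf}, & M&=U+O(N^{-1}),\\
V&=\frac1{Ng_{uu}}+O(N^{-2}), & T&=-\frac{g_{uuu}}{N^2g_{uu}^3}+O(N^{-3}).
\end{aligned}\tag{5}
$$

Here the derivatives of $g$ are taken at $u=U$, and $h$ converges to a smooth positive function. These estimates are uniform in the disc and may be differentiated in $z$. Moreover, $(u-M)/\sqrt V$ tends to a standard normal variable.

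Put $\tau=\operatorname{arsinh}\gamma$, $C=\cosh\tau$ and $s=\sinh(\tau/2)$, and define

$$
\begin{aligned}
&a=\tfrac{16}{3}s^3,\qquad D=2(\tau-\tanh\tau),\qquad m=\frac{8s^3}{CD},\\
&q=D(2-m^2\sin^2\theta),\qquad c_2=\frac{4s^3(3C+2)}{C^3},\\
&c_3=\frac{6\gamma^3m-2s^3(5C^2+18C+12)}{C^5}.
\end{aligned}\tag{6}
$$

Appendix A shows that, along $u=U$,

$$
\begin{aligned}
f&=g_0-ax\cos\theta+\tfrac12qx^2+O(x^3), & U&=mx\sin\theta+O(x^2),\\
g_{uu}&=D-c_2x\cos\theta+O(x^2), & g_{uuu}&=c_3x\sin\theta+O(x^2).
\end{aligned}\tag{7}
$$

Thus one quadrature of the weak field controls the yield and the other displaces the burst.

### C. The yield-weighted ensemble

A detected electron comes from a realization drawn from $d\nu\propto Z\,d\mu$. For the cycle PMD, $\nu$ also runs over $j$. When $\nu$ is supported in the disc, conditioning on the realization gives the exact relations

$$
\kappa_2=\langle V\rangle_\nu+\mathrm{Var}_\nu M,\qquad
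\kappa_3=\langle T\rangle_\nu+3\,\mathrm{Cov}_\nu(M,V)+\kappa_3^\nu(M).\tag{8}
$$

Equation (4) implies $M(0)=T(0)=0$. By Eq. (5), the quantities $|M|$, $N|V-V(0)|$ and $N^2|T|$ are then at most $K|z|$, while $V\ge1/(KN)$.

The left–right asymmetry of one realization also vanishes at $z=0$. Its $z$-derivative is the covariance of $\operatorname{sgn}u$ with $\partial_z\ln Y_j$, which is at most $KN\sqrt V\le K\sqrt N$.

With $R=\langle|z|^3\rangle_\nu^{1/3}$, we obtain

$$
|\mathcal S|\le K\big(N^{-1/2}R+N^{3/2}R^3\big),\qquad |\mathcal A|\le K\sqrt N\,R .\tag{9}
$$

The covariance term contributes $\sqrt N R^2$, which is the geometric mean of the two terms shown for $\mathcal S$. An asymmetry of order one therefore requires ionizing shots with $|z|\gtrsim N^{-1/2}$.

## III. Results

### A. Coherent light and BSV

**Result 1.** *There is an $\epsilon_0>0$ such that the following holds for the single-burst PMD whenever $NI\le\epsilon_0$. Put $\epsilon=1/N+NI$. Coherent light gives*

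$$
\langle u\rangle=\sqrt I\,[m\sin\theta+O(\epsilon)],\qquad
\mathcal S=-\sqrt{\frac IN}\left[\frac{c_3\sin\theta}{D^{3/2}}+O(\epsilon)\right],\tag{10}
$$

*and BSV gives*

$$
\langle u\rangle=NI\left[\frac{am}{2}\sin2\theta+O(\epsilon)\right],\qquad
\mathcal S=I\sqrt N\left[\frac{3mDc_2-ac_3}{2D^{3/2}}\sin2\theta+O(\epsilon)\right].\tag{11}
$$

Equation (10) follows directly from Eqs. (5) and (7). Equation (11) is derived in Appendix B. The $\sqrt I$ and $I$ dependences of the mean momentum are those found numerically in Ref. [4].

The term $3mDc_2$ is the covariance term of Eq. (8): for BSV, the shots that displace the burst most also broaden it most. A coherent field has no such term, and its coefficient $c_3$ is small. For $\gamma\to0$ one has $a/D\to1$, $m\to3/2$, $c_2/D\to15/4$ and $c_3/D\to3/8$.

At leading order, the enhancement over coherent light is

$$
\left|\frac{\mathcal S_{\rm BSV}}{\mathcal S_{\rm coh}}\right|\simeq N\sqrt I\,\left|\frac{3mDc_2-ac_3}{c_3}\cos\theta\right| .
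$$

This ratio can be large only because its denominator is small. Indeed, $c_3$ changes sign between $\gamma=2$ and $\gamma=3$. We therefore compare the values of $\mathcal S$ and $\mathcal A$ themselves from here on.

### B. A bound for all Gaussian states

**Result 2.** *Let $\mu$ be any Gaussian distribution, with arbitrary mean and covariance, and let $NI\le\epsilon_0$. For both PMDs, Eq. (9) holds with $R$ replaced by*

$$
\sqrt I+NI .\tag{12}
$$

*In particular, $I=O(N^{-2})$ implies $\mathcal S=O(N^{-3/2})$ and $\mathcal A=O(N^{-1/2})$. Both quantities tend to zero if $I=o(N^{-3/2})$.*

The proof is in Appendix B. The result covers all displaced, squeezed and thermal states of the $\omega$ mode.

BSV attains the threshold $N^{-3/2}$. For $I=\lambda N^{-3/2}$, Appendix B gives $\mathrm{Var}_\nu M=O(I)=o(1/N)$. Each burst is then a normal distribution of variance $1/(ND)$ with the mean of Eq. (11), so

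$$
\mathcal A\to\operatorname{erf}\!\big(\lambda\,am\sqrt{D/8}\,\sin2\theta\big).\tag{13}
$$

A coherent field has $R=\sqrt I$ and needs $I\sim N^{-1}$. To improve on the BSV scaling in this geometry, one must use a non-Gaussian state.

### C. Critical transition with frequency-doubled BSV

Let the $\omega$ field be the second harmonic of a BSV of frequency $\omega/2$, generated without pump depletion. Its amplitude is proportional to the square of a Gaussian variable. We take

$$
z=\pm x_0\xi^2e^{i\theta},\qquad I=3x_0^2,\tag{14}
$$

where $\xi$ is standard normal and the two signs are equally likely. The random sign makes the mean field vanish, as it does for BSV. By Eq. (4), it has no effect on the cycle PMD.

We assume $0<\theta\le\pi/4$ and

$$
\cos^2\theta>\chi(\gamma)\equiv\frac{\Lambda(\gamma-\tau)}{4s^3},\qquad
\Lambda=\max\Big\{1+s^2,\ \frac{C}{\sqrt{1+s^2}}\Big\}.\tag{15}
$$

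This condition ensures $q>0$ and prevents shots with a strong $\omega$ field from dominating. In the tunneling limit $\chi\to1/3$, and $\chi=0.47$ for the parameters of Ref. [4]. In both cases every $\theta\in(0,\pi/4]$ is allowed.

**Result 3.** *Define*

$$
I_c=\frac{3}{(2Na\cos\theta)^2},\qquad \rho=\frac{m\sin\theta}{\sqrt{2-m^2\sin^2\theta}} .\tag{16}
$$

*The following statements hold for both PMDs.*

*(a) If $I/I_c<1$ is fixed, then $\mathcal S=O(N^{-3/2})$ and $\mathcal A=O(N^{-1/2})$.*

*(b) If $\sqrt{I_c/I}=1-\eta\sqrt{q/N}/(a\cos\theta)$ with $\eta$ fixed, then*

$$
\sqrt{ND}\,u\ \longrightarrow\ G+\rho X\tag{17}
$$

*in distribution and in all moments. Here $G$ is standard normal, and $X>0$ is independent of $G$ with density proportional to $X^{-1/2}e^{\eta X-X^2/2}$. At $I=I_c$,*

$$
\mathcal S\to\frac{2k^3\rho^3}{\big[1+(\frac12-k^2)\rho^2\big]^{3/2}},\qquad
k=\frac{\sqrt2\,\Gamma(3/4)}{\Gamma(1/4)}\approx0.478 .\tag{18}
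$$

*(c) There is a $\lambda_0>1$ such that, for fixed $I/I_c\in(1,\lambda_0)$, the difference $1-\mathcal A$ is exponentially small in $N$.*

At $I_c$, the skewness thus exceeds that of BSV, and of every other Gaussian state of equal mean intensity, by a factor of at least $N^{3/2}/K$. Slightly above $I_c$, almost all electrons leave on one side, while $\mathcal A\to0$ for every Gaussian state.

To prove these statements, put $\zeta=\sqrt{I_c/I}$ and $x=|z|$. The density of $x$ is

$$
(2\pi x_0x)^{-1/2}e^{-N\zeta ax\cos\theta}.
$$

Call a choice of burst and sign a *branch*, and let $f_b(x)$ be its minimal exponent. In the disc, the weight of a branch relative to $Z(0)$ is

$$
\frac{h_b(x)}{2h(0)}\,\frac{dx}{\sqrt{2\pi x_0x}}\,
\exp\big\{-N[\zeta ax\cos\theta+f_b(x)-g_0]\big\}.\tag{19}
$$

Appendix C shows that, under condition (15), every contributing saddle satisfies

$$
g\ge g_0-ax\cos\theta+\min(x,x^2)/K\tag{20}
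$$

for all $x>0$ and all $u$. Comparison with Eq. (7) gives $q>0$. Equation (20) also shows that the region $x>\delta$ has exponentially small weight whenever $\zeta>1-\epsilon_1$, for a small constant $\epsilon_1$.

The slopes $f_b'(0)$ are $\pm a\cos\theta$ or $\pm a\sin\theta$. Call a branch *leading* if its slope is $-a\cos\theta$. By Eq. (4), each leading branch is an exact copy of burst $0$ with the plus sign. This includes the two extra leading branches present at $\theta=\pi/4$.

On any other branch, the bracket in Eq. (19) is at least $x/K$ once $\delta$ and $\epsilon_1$ are small. Since $x_0\sim1/N$, these branches have weight $O(1)$ and are concentrated at $x=O(1/N)$.

*Case (a).* Here $\zeta>1$. By Eq. (20), the bracket is at least $(\zeta-1)ax\cos\theta$ on every branch. The interval $x\le1/N$ has weight at least $1/K$. Hence $R=O(1/N)$, and Eq. (9) gives the claim.

*Case (b).* Substitute $X=\sqrt{Nq}\,x$. On a leading branch, the exponent in Eq. (19) tends pointwise to $\eta X-X^2/2$. By Eq. (20), it is bounded above by $\eta X-X^2/K$. Dominated convergence gives the stated law of $X$, with all its moments.

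The weight of a leading branch grows as $N^{1/2}N^{-1/4}=N^{1/4}$, so the other branches drop out. At fixed $X$, Eqs. (5) and (7) show that $\sqrt{ND}\,u$ becomes normal with unit variance and mean $m\sin\theta\sqrt{D/q}\,X=\rho X$. This proves Eq. (17).

At $\eta=0$, the first three moments of $X$ are $k$, $1/2$ and $3k/2$. Its second and third cumulants are therefore $1/2-k^2$ and $2k^3$, which gives Eq. (18).

*Case (c).* Here $1-\epsilon_1<\zeta<1$. On a leading branch the bracket is

$$
-(1-\zeta)ax\cos\theta+\tfrac12qx^2+O(x^3),
$$

which has a negative minimum at a positive $x$. Up to an exponentially small weight, $\nu$ is then supported on leading branches with $x$ bounded away from zero. There $U$ is bounded below by a positive constant, so $\mathrm{Prob}(u<0)$ is exponentially small. This completes the proof.

At the transition, the ionizing shots have $x\sim N^{-1/2}$. The $\omega$ field remains weak in the shots that produce the signal.

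### D. The limit for arbitrary weak fields

We now allow any statistics but require $|z|\le\delta$ in every shot. Define

$$
\Delta=g_0-\min_{|z|\le\delta}f(z)=a\delta+O(\delta^2).
$$

**Result 4.** *Let $0<\varepsilon<\Delta$. The following statements hold for both PMDs.*

*(a) Every such state has $|\mathcal S|\le K\sqrt N$.*

*(b) If $I\le e^{-N(\Delta+\varepsilon)}$, then $\mathcal S\to0$ and $\mathcal A\to0$.*

*(c) There are zero-mean states with $I\le e^{-N(\Delta-\varepsilon)}$ and $\mathcal S\ge\sqrt N/K$. Other zero-mean states within the same intensity bound have $\mathcal A\to1$.*

For (a), put $v=\mathrm{Var}_\nu M$. Since $M$ is bounded, Eq. (8) gives

$$
|\kappa_3|\le K\big(v+\sqrt v/N+N^{-2}\big),\qquad \kappa_2\ge v+1/(KN).
$$

Dividing the first bound by $\kappa_2^{3/2}$ proves the claim.

For (b), the shots with $|z|>N^{-2}$ have probability at most $IN^4$ and yield at most $Ke^{N\Delta}Z(0)$. Their weight in $\nu$ is exponentially small. Hence $R=O(N^{-2})$, and Eq. (9) applies.

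For (c), note that $f=g_0-a\,\mathrm{Re}\,z+O(|z|^2)$, so its minimizers in the disc have small argument. By symmetry and continuity, we can choose a point $z_0$ of small positive argument with $g_0-f(z_0)>\Delta-\varepsilon/2$. Since $U$ is odd in $\mathrm{Im}\,z$, we have $U=[m+O(\delta)]\,\mathrm{Im}\,z$, and so $U_0=U(z_0)>0$.

Let the field be $\pm z_0$ with probability $w/2$ each, and zero otherwise. Among the nonzero shots, burst $0$ at $z_0$ and its exact copy dominate exponentially. Their weight $w'$ in $\nu$ obeys

$$
\frac{w'}{1-w'}\asymp w\,e^{N[g_0-f(z_0)]}.
$$

Choose $w$ so that $w'=2/(NDU_0^2)$. Equation (8) then gives $\kappa_2\sim3/(ND)$ and $\kappa_3\sim2U_0/(ND)$, so

$$
\mathcal S\sim\frac{2}{3\sqrt3}\,U_0\sqrt{ND}.\tag{21}
$$

Choosing instead $w=Ne^{-N[g_0-f(z_0)]}$ gives $w'\to1$ and $\mathcal A\to1$. Both choices meet the intensity bound for large $N$, which completes the proof. These two-level states are analogous to the coin states of Ref. [12].

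### E. Comparison of the fields

The table collects the scalings.

| Weak field | $I$ needed for $\mathcal A$ of order one | Skewness with $I=O(N^{-2})$ |
|---|---|---|
| Coherent | $N^{-1}$ | $O(N^{-3/2})$ |
| BSV, or the best Gaussian state | $N^{-3/2}$ | $O(N^{-3/2})$ |
| Frequency-doubled BSV | $N^{-2}$ | order one, at $I_c$ |
| Best state of amplitude at most $\delta$ | $e^{-N\Delta+o(N)}$ | order $N^{1/2}$ |

For orientation, we substitute the parameters of Ref. [4] into the leading terms. Helium at 400 nm and $3\times10^{14}\,\mathrm{W/cm^2}$ has $\gamma=1.657$ and $N=5.78$. Equation (6) gives

$$
a=1.705,\quad D=0.845,\quad m=1.564,\quad c_2=1.377,\quad c_3=0.028 .
$$

At $I=10^{-2}$ and $\theta=\pi/4$, Eqs. (10) and (11) give $|\mathcal S|\approx1.1\times10^{-3}$ for coherent light and $0.084$ for BSV. The ratio is about 80, in line with the two orders of magnitude reported in Ref. [4]. Since $c_3$ is small, only the order of magnitude of this ratio is meaningful.

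The critical intensity is $I_c=0.015$, or $4.6\times10^{12}\,\mathrm{W/cm^2}$, close to the intensity used in that work. Equation (18) gives $\mathcal S=0.25$, against $0.13$ for BSV at the same intensity. The leading-order gain is thus about two at this $N$ and grows as $N^{3/2}$ at fixed $\gamma$. Corrections need not be small at $N=5.78$, so these values are estimates. We have not performed finite-$N$ simulations.

## IV. Summary and Conclusions

We have derived the skewness enhancement produced by BSV in closed form and shown that no Gaussian state of the weak mode breaks the symmetry at a lower order of intensity. Frequency-doubled BSV does. It lowers the required intensity ratio from $N^{-3/2}$ to $N^{-2}$, and at its critical point it raises the skewness from order $N^{-3/2}$ to order one. For fields that are weak in every shot, two-level states reach the largest possible order of skewness and the smallest possible intensity exponent.

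These statements are asymptotic and concern direct electrons in the saddle-point SFA with a single weak mode. Coulomb effects, rescattering, ground-state depletion and interference between bursts are not included. The signal comes increasingly from rare shots as $N$ grows, which lengthens the acquisition. The states of Secs. III C and III D are mixtures of coherent states, so the gain depends on the amplitude tail and does not indicate nonclassicality.

The required light is available: harmonics of BSV have been generated and characterized [9,10]. Equations (16)–(18) give the location of the transition and the shape of the PMD with no adjustable parameters.

## Appendix

We derive the expansion coefficients in Appendix A, the Gaussian averages in Appendix B, and the bound on the exponent at arbitrary amplitude in Appendix C.

### Appendix A: Derivatives of the tunneling exponent

Let $\pi_0=u-W$, so that $\pi_0(\varphi_s)=-i\gamma$. Its derivatives are $\pi_u=1$ and $\pi_x=-\beta$, where $\beta=2\sin(\varphi/2+\theta)$. The saddle equation gives $\partial_i\varphi_s=\pi_i/W'$ for $i\in\{u,x\}$. The integrand of Eq. (3) vanishes at the saddle, so

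$$
g_i=2\,\mathrm{Im}\int_0^{\varphi_s}\pi_0\pi_i\,d\varphi,\qquad
g_{ij}=2\,\mathrm{Im}\left[\int_0^{\varphi_s}\pi_i\pi_j\,d\varphi-\frac{i\gamma\,\pi_i\pi_j}{W'}\right].\tag{A1}
$$

At $z=0$, write $\varphi_s=\alpha+ir$, so that $u=\sin\alpha\cosh r$. Then

$$
g_u=2\sin\alpha\,(r\cosh r-\sinh r),
$$

which has the sign of $u$. The minimum at $u=0$ is therefore unique.

At $u=x=0$ we have $\varphi_s=i\tau$, $W'=C$, $W''=-i\gamma$ and $W'''=-C$. With $c=\cosh(\tau/2)$, we also have

$$
\beta=2(c\sin\theta+is\cos\theta),\qquad \beta'=c\cos\theta-is\sin\theta,\qquad \beta''=-\beta/4 .
$$

Using $\gamma=2sc$ and $C=1+2s^2=2c^2-1$, Eq. (A1) gives

$$
\begin{aligned}
g_x&=-4\cos\theta\int_0^\tau\sinh r\,\sinh(r/2)\,dr=-a\cos\theta,\\
g_{uu}&=2(\tau-\gamma/C)=D,\\
g_{ux}&=(-8s+4\gamma c/C)\sin\theta=-mD\sin\theta,\\
g_{xx}&=4(\tau-\gamma\cos2\theta)-\frac{4\gamma}{C}(1-C\cos2\theta)=2D .
\end{aligned}
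$$

For the higher derivatives we start from the general expressions

$$
g_{uu}=2\,\mathrm{Im}\Big[\varphi_s-\frac{i\gamma}{W'}\Big],\qquad
g_{uuu}=2\,\mathrm{Im}\Big[\frac1{W'}+\frac{i\gamma W''}{W'^3}\Big].
$$

At the origin, $g_{uuu}=0$ and

$$
\begin{aligned}
g_{uux}&=2\,\mathrm{Im}\Big[-\frac{(C^2+\gamma^2)\beta}{C^3}+\frac{i\gamma\beta'}{C^2}\Big]=-c_2\cos\theta,\\
g_{uuuu}&=6\gamma^3/C^5,\\
g_{uuux}&=2\,\mathrm{Im}\Big[-\frac{\beta'}{C^2}+\frac{i\gamma\beta''}{C^3}-\frac{3\gamma^2\beta'}{C^4}-\frac{3i\gamma^3\beta}{C^5}\Big]
=-\frac{2s^3(5C^2+18C+12)}{C^5}\sin\theta .
\end{aligned}
$$

Finally, $U'=-g_{ux}/g_{uu}$ and $f''=g_{xx}-g_{ux}^2/g_{uu}$. The derivative of $g_{uuu}$ along $u=U$ is $g_{uuux}+U'g_{uuuu}=c_3\sin\theta$. These relations give Eq. (7).

### Appendix B: Averages over Gaussian states

**Proof of Result 2.** Diagonalizing the covariance shows that a Gaussian distribution with second moment $I$ obeys $\int e^{|z|^2/4I}d\mu\le4$. Markov's inequality gives $\mu(|z|\le2\sqrt I)\ge3/4$.

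In the disc, $|\ln[Z(z)/Z(0)]|\le KN|z|$. The total weight of the disc is thus at least $\frac34Z(0)e^{-2KN\sqrt I}$. Using $KN|z|\le|z|^2/(8I)+2K^2N^2I$, we find for the restriction of $\nu$ to the disc

$$
\nu(|z|>r)\le K\exp\big(KN^2I-r^2/8I\big).
$$

Integration over $r$ gives $R\le K(\sqrt I+NI)$.

Outside the disc, $Y\le K(1+|z|)^2$ by Appendix C. The relative weight of this region is at most

$$
K\exp(KN-\delta^2/8I)\le K\exp(-\delta^2/16I)
$$

when $\epsilon_0$ is small. Since $N\le\epsilon_0/I$ and the momentum window is bounded, its effect on $\mathcal S$, $\mathcal A$ and $\langle u\rangle$ is smaller than any power of $I$. This proves Result 2.

**Derivation of Eq. (11).** For BSV, $\nu$ has density proportional to $\exp[-x^2/2I+\ell(x)]$, with $\ell=\ln Z$. By Eqs. (5) and (7), $\ell'(0)=Na\cos\theta+O(1)$, while $\ell''$ and $\ell'''$ are $O(N)$.

Let $\bar x=\langle x\rangle_\nu$ and $\tilde x=x-\bar x$. For a polynomial $H$, integration by parts gives

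$$
\bar x=I\langle\ell'\rangle_\nu,\qquad
\langle\tilde xH\rangle_\nu=I\langle H'\rangle_\nu+I\,\mathrm{Cov}_\nu(\ell',H).
$$

The omitted boundary terms are smaller than any power of $I$.

Since $2\sqrt I\le\epsilon$, we have $R=O(\epsilon)$. The first identity then gives $\bar x=NI[a\cos\theta+O(\epsilon)]$. Taking $H=\tilde x$, $\tilde x^3$ and $\tilde x^2$ in turn in the second gives

$$
\langle\tilde x^2\rangle_\nu=I[1+O(\epsilon)],\qquad
\langle\tilde x^4\rangle_\nu=O(I^2),\qquad
\langle\tilde x^3\rangle_\nu=O(NI^3).
$$

The last estimate uses $\mathrm{Cov}_\nu(\ell',\tilde x^2)=\ell''(\bar x)\langle\tilde x^3\rangle_\nu+O(N\langle\tilde x^4\rangle_\nu)$.

Taylor expansion of $M$, $V$ and $T$ now yields

$$
\begin{aligned}
\langle M\rangle_\nu&=NI\,[am\sin\theta\cos\theta+O(\epsilon)],\\
\langle T\rangle_\nu&=\frac IN\Big[-\frac{ac_3}{D^3}\sin\theta\cos\theta+O(\epsilon)\Big],\\
\mathrm{Cov}_\nu(M,V)&=\frac IN\Big[\frac{mc_2}{D^2}\sin\theta\cos\theta+O(\epsilon)\Big].
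\end{aligned}
$$

In addition, $\kappa_3^\nu(M)=O(I^2)=O(\epsilon I/N)$ and $\mathrm{Var}_\nu M=O(I)$, so $\kappa_2=[1+O(\epsilon)]/(ND)$. Substitution in Eq. (8) gives Eq. (11).

### Appendix C: The exponent at arbitrary amplitude

A saddle contributes to the time integral only if the steepest-ascent curve through it joins the real axis to $\mathrm{Im}\,\varphi=+\infty$. This curve crosses every line $\mathrm{Im}\,\varphi=\sigma\ge0$. Along it, the imaginary part of the action never exceeds its value at the saddle.

Write $\varphi=\alpha+ir$ and

$$
J=\mathrm{Im}\,W=\cos\alpha\,\sinh r+2x\cos(\alpha/2+\theta)\sinh(r/2).
$$

Since $\mathrm{Re}\,(u-W)^2\ge-J^2$, every contributing saddle obeys

$$
g\ge\min_\alpha\int_0^\sigma(\gamma^2-J^2)\,dr\qquad\text{for every }\sigma\ge0 .\tag{C1}
$$

In particular, $g\ge0$.

The saddle equation consists of two quartics in $e^{-i\varphi/2}$, whose roots are $O(1+|z|)$ within the momentum window. Hence $B\le K(1+|z|)^2$ for saddles in the upper half-plane, and $Y\le K(1+|z|)^2$.

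To prove Eq. (20), take $x>0$ and $0<\theta\le\pi/4$. The opposite sign of $z$ is a shift of $\alpha$ by $2\pi$. Put $P_1=\sinh r$ and $P_2=2x\sinh(r/2)$. We first show that

$$
J^2\le P_1^2+2P_1P_2\cos\theta+P_2^2 .\tag{C2}
$$

Write $|J|=P_1\cos\alpha_1+P_2\cos\alpha_2$ with $\alpha_1,\alpha_2\in[0,\pi]$. Modulo $\pi$, these angles satisfy $\alpha\equiv\pm\alpha_1$ and $\alpha/2+\theta\equiv\pm\alpha_2$. It follows that

$$
\alpha_1/2+\alpha_2\ge\mathrm{dist}\big(\theta,\tfrac\pi2\mathbb Z\big)=\theta .
$$

If $\alpha_1+\alpha_2\le\pi$, then $|J|\le|P_1e^{i\alpha_1}+P_2e^{-i\alpha_2}|$, which implies Eq. (C2). Otherwise one cosine is negative, and $|J|\le\max(P_1,P_2)$, which also implies it.

Now take $0<\sigma<\tau$ and put $y=\sinh(\sigma/2)$. Inserting Eq. (C2) in Eq. (C1) gives

$$
g-g_0+ax\cos\theta\ \ge\ -n_0+n_1x\cos\theta-n_2x^2,\tag{C3}
$$

where

$$
n_0=\int_\sigma^\tau(\gamma^2-\sinh^2r)\,dr,\qquad
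n_1=\tfrac{16}3(s^3-y^3),\qquad n_2=2(\sinh\sigma-\sigma).
$$

We estimate these three coefficients. Substituting $y'=\sinh(r/2)$ gives

$$
n_0=8\int_y^s(s^2-y'^2)\,\frac{1+s^2+y'^2}{\sqrt{1+y'^2}}\,dy'
\le\tfrac83\Lambda\,(s-y)^2(2s+y).
$$

Here the fraction is convex in $\sqrt{1+y'^2}$, so it is bounded by its larger endpoint value on $[0,s]$, which is $\Lambda$. Next,

$$
n_2=8y^2\int_0^1\frac{y\,t^2\,dt}{\sqrt{1+y^2t^2}}\le\frac{2(\gamma-\tau)\,y^2}{s^2},
$$

because the integral increases with $y$. Finally, $s^2+sy+y^2$ is at least both $3sy$ and $y(2s+y)$, so

$$
n_1^2\ge\tfrac{256}{3}\,s\,y^2(s-y)^2(2s+y).
$$

Together these estimates give $4n_0n_2\le\chi\,n_1^2$.

As $\sigma$ decreases from $\tau$ to $0$, the ratio $n_1\cos\theta/(2n_2)$ increases from $0$ to $\infty$. Choose $\sigma$ so that this ratio equals $x$. Equation (C3) becomes

$$
g-g_0+ax\cos\theta\ \ge\ n_2\,x^2\Big(1-\frac{\chi}{\cos^2\theta}\Big).
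$$

Under condition (15), the right side is at least $x^2/K$ on any bounded range of $x$. For large $x$, the inequality $g\ge0$ shows that the left side is at least $x/K$. This proves Eq. (20).
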